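\documentclass[reqno,11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[right=2.54cm,left=2.54cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fock}{\mathcal{F}}
\newcommand{\hilb}{\mathsf{H}}
\newcommand{\ini}{\mathsf{h}}
\newcommand{\mul}{\mathsf{k}}
\newcommand{\ev}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\stlim}{st.lim}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
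\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE Stopping the CCR flow and its cocycles\\[0.5ex]
with one inequality}\\[2ex]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}\noindent
A short proof is given of two theorems of Belton and Sinha: stopping
the CCR flow turns convolution of quantum stop times into composition
of endomorphisms, and isometric cocycles of the flow obey the cocycle
identity after stopping. Both theorems, and the existence of the
operators which appear in them, are deduced from one inequality for
Riemann sums. The strong Markov property of Fock space is a
by-product. The cocycle identity is obtained for any two finite stop
times, with no separability assumption.
\end{abstract}

{\footnotesize\textit{Key words:} quantum stop time; CCR flow;
isometric cocycle; strong Markov property.}

{\footnotesize\textit{MSC 2020:} 46L53 (primary); 46L55, 60G40
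(secondary).}

\section{Introduction}

The strong Markov property entered quantum probability through
Hudson's work on canonical Wiener processes \cite{Hud79}.
Parthasarathy and Sinha \cite{PaS87} established it for Boson Fock
space, as a tensor factorisation at a quantum stop time, and studied
the convolution $S \star T$ of two such times, which represents waiting
until $S$ and then waiting afresh until $T$. Soon afterwards,
Applebaum \cite{App88} stopped unitary cocycles.

These strands were joined by Belton and Sinha \cite{BeS14}. For each
finite quantum stop time $S$ they constructed a stopped version
$\sigma_S$ of the CCR flow $\sigma$, of any index, and a stopped
version $V_S$ of each strongly continuous isometric $p$-adapted
cocycle $V$. Their main results \cite[Theorems~5.4 and~7.2]{BeS14} are
the identities
\begin{equation}\label{eqn:main}
\sigma_{S \star T} = \sigma_S \circ \sigma_T, \qquad
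\sigma_S( E_T ) = E_{S \star T} \qquad \text{and} \qquad
V_{S + t} = \wh{V}_S \, \sigma_S( V_t ),
\end{equation}
where $E_T$ is the time projection for $T$ and $\wh{V}$ is the
identity-adapted form of $V$. In a sequel \cite{BeS17}, the last of
these was strengthened to
\begin{equation}\label{eqn:two}
V_{S \star T} = \wh{V}_S \, \sigma_S( V_T ),
\end{equation}
provided that the multiplicity space is separable.

The route to \eqref{eqn:main} in \cite{BeS14} passes through a theory
of stop-time integrals, the strong Markov factorisation, integral
formulae for $S \star T$ and a threefold factorisation of Fock space.
Convergence is established separately for the integrals, the flow and
the cocycles. The proof of \eqref{eqn:two} adds a continuity theorem
for $S \mapsto V_S$ and an analysis of the atoms of a stop time, which
is where separability is used.

It is shown below that these steps can be avoided. The flow and the
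cocycle are combined into the semigroup
$\Phi_t : X \mapsto \wh{V}_t \, \sigma_t( X )$, and one inequality,
Proposition~\ref{prp:compare}, says that a Riemann sum for $\Phi$
depends little on the way in which times are rounded up. Comparing two
roundings of $s$ proves that $\Phi_S$ exists. Comparing two roundings
of $s + t$, one made before the addition and one after, proves that
\[
\Phi_{S \star T} = \Phi_S \circ \Phi_T.
\]
All of \eqref{eqn:main} and \eqref{eqn:two} follow from this identity,
for initial and multiplicity spaces of any dimension. The strong
Markov factorisation drops out of the normality of $\sigma_S$, and is
needed only to check that the convolution used here is that of
\cite{BeS14}.

No result about quantum stop times is assumed. The inequality is
distilled from estimates in \cite{BeS14}, and the formula used to
define convolution comes from \cite{BeS17}; these debts are set out in
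Remarks~\ref{rem:credit1} and~\ref{rem:credit2}. Results in those two
papers are numbered as in their arXiv versions.

\section{Quantum stop times and the CCR flow}

\begin{notation}
Fix complex Hilbert spaces $\ini$ and $\mul$; inner products are
linear on the right. Write $\fock$, $\fock_{t)}$ and $\fock_{[t}$ for
the Boson Fock spaces over the square-integrable $\mul$-valued
functions on $\R_+$, $[ 0, t )$ and $[ t, \infty )$, and $\ev( f )$
for the exponential vector of $f$; see \cite{Par92}. Put
$\hilb := \ini \otimes \fock$ and identify operators on $\fock$ with
their ampliations to $\hilb$.

For each $t \in \R_+$ there is a unitary identification
\begin{equation}\label{eqn:split}
\hilb \cong \fock_{t)} \otimes \hilb; \qquad
u \otimes \ev( f ) \leftrightarrow
\ev( f|_{[ 0, t )} ) \otimes
\bigl( u \otimes \ev( f( \cdot + t ) ) \bigr),
\end{equation}
in terms of which the \emph{CCR flow} and the \emph{past algebra} are
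given by
\[
\sigma_t( X ) := I \otimes X \quad \bigl( X \in B( \hilb ) \bigr)
\qquad \text{and} \qquad \A_t := B( \fock_{t)} ) \otimes I.
\]
The flow on $B( \fock )$ is the case $\ini = \C$. The following facts
are standard \cite{Arv03}: $\sigma$ is a semigroup of normal unital
$*$-endomorphisms, $t \mapsto \sigma_t( X )$ is strongly continuous,
$\A_t$ is the commutant of $\im \sigma_t$ and increases with $t$, and
$\sigma_s( \A_t ) \subseteq \A_{s + t}$. An operator which commutes
with $\sigma_v( X )$ for all $v > t$ commutes with $\sigma_t( X )$, by
continuity, so
\begin{equation}\label{eqn:rightcts}
\A_t = \bigcap_{v > t} \A_v.
\end{equation}
\end{notation}

\begin{definition}
A \emph{finite quantum stop time} is a spectral measure $S$ on the
Borel subsets of $\R_+$, with $S( \R_+ ) = I$, such that
$S( [ 0, t ] ) \in \A_t$ for all $t \in \R_+$. By the monotone-class
theorem, $S( A ) \in \A_t$ for every Borel set $A \subseteq [ 0, t ]$.

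As $\A_0 = \C I$, either $S( \{ 0 \} ) = 0$ or $S$ is concentrated at
$0$. The second, trivial, case is permitted here, except when
comparisons are made with \cite{BeS14}, which excludes it.
\end{definition}

\begin{definition}\label{def:U}
A \emph{cocycle of isometries} is a strongly continuous family
$( U_t )_{t \in \R_+}$ of isometries on $\hilb$ such that
$U_{s + t} = U_s \, \sigma_s( U_t )$ for all $s$, $t \in \R_+$. Note
that $U_0 = I$, being an idempotent isometry. Fix such a cocycle, and
let
\[
\Phi_t( X ) := U_t \, \sigma_t( X )
\qquad \text{for all } t \in \R_+ \text{ and } X \in B( \hilb ).
\]
Each $\Phi_t$ is a linear contraction, $\Phi_t( X ) \to X$ strongly as
$t \to 0$, and
\begin{equation}\label{eqn:Phi}
\Phi_{s + t} = \Phi_s \circ \Phi_t \qquad \text{and} \qquad
\Phi_t( X )^* \Phi_t( Y ) = \sigma_t( X^* Y ).
\end{equation}
The choice $U \equiv I$ gives $\Phi = \sigma$, so whatever is proved
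for $\Phi$ holds for $\sigma$.
\end{definition}

\section{An inequality for Riemann sums}

\begin{notation}
A \emph{coherent vector} is one of the form
$\xi = u \otimes \ev( f ) / \| \ev( f ) \|$, where $\| u \| = 1$; such
vectors are total in $\hilb$. Let $\xi_t$ be the coherent vector
obtained on replacing $f$ by $f( \cdot + t )$, and let
\[
| X |_\xi := \sup_{t \in \R_+} \| X \xi_t \|
\qquad \text{for all } X \in B( \hilb ).
\]
The path $t \mapsto \xi_t$ is continuous and tends to
$u \otimes \ev( 0 )$ as $t \to \infty$, so it lies in a compact set.
Hence, for any bounded net $( X_\lambda )$,
\begin{equation}\label{eqn:compact}
X_\lambda \to 0 \text{ strongly} \quad \Longrightarrow \quad
| X_\lambda |_\xi \to 0.
\end{equation}
\end{notation}

\begin{lemma}\label{lem:sum}
Let $( Q_i )$ be a countable family of mutually orthogonal
projections, with $Q_i \in \A_{t_i}$, and let $( Y_i )$ be a bounded
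family in $B( \hilb )$. The terms of the series
\[
Z := \sum_i \Phi_{t_i}( Y_i ) Q_i
\]
have mutually orthogonal ranges, and the series converges strongly and
unconditionally. Furthermore, for every coherent vector $\xi$,
\[
\| Z \| \le \sup_i \| Y_i \| \qquad \text{and} \qquad
\| Z \xi \| \le \sup_i | Y_i |_\xi.
\]
\end{lemma}
\begin{proof}
If $i \neq k$ and $t_i \le t_k$ then, by \eqref{eqn:Phi},
\[
Q_i \Phi_{t_i}( Y_i )^* \Phi_{t_k}( Y_k ) Q_k =
Q_i \, \sigma_{t_i}\bigl( Y_i^* \Phi_{t_k - t_i}( Y_k ) \bigr) Q_k = 0,
\]
because $Q_i$ commutes with $\im \sigma_{t_i}$. Thus the ranges are
orthogonal. Since
$\| \Phi_{t_i}( Y_i ) Q_i z \| \le \| Y_i \| \, \| Q_i z \|$ for all
$z \in \hilb$, convergence and the first bound follow from Pythagoras'
theorem. In the splitting \eqref{eqn:split} at time $t_i$, the vector
$\xi$ is the tensor product of a unit vector with $\xi_{t_i}$, and
$Q_i$ and $\sigma_{t_i}( Y_i )$ act on different factors. Therefore
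\[
\| Z \xi \|^2 = \sum_i \| \sigma_{t_i}( Y_i ) Q_i \xi \|^2 =
\sum_i \| Y_i \xi_{t_i} \|^2 \, \| Q_i \xi \|^2 \le
\sup_i | Y_i |_\xi^2. \qedhere
\]
\end{proof}

\begin{definition}
Let $d$ be $1$ or $2$, and let $\tau : \R_+^d \to \R_+$ be the sum of
the coordinates. A spectral measure $M$ on $\R_+^d$ is \emph{adapted}
if $M( C ) \in \A_t$ whenever $C$ is a Borel set on which
$\tau \le t$. For $d = 1$, this says that $M$ is a finite quantum stop
time.

A \emph{rounding} is a Borel function $\alpha : \R_+^d \to \R_+$ which
has countable range and satisfies $\alpha \ge \tau$. If $M$ is adapted
then $M( \{ \alpha = a \} ) \in \A_a$, so Lemma~\ref{lem:sum} defines
the \emph{Riemann sum}
\[
\Phi_{M, \alpha}( X ) := \sum_a \Phi_a( X ) \, M( \{ \alpha = a \} ).
\]
\end{definition}

\begin{proposition}\label{prp:compare}
Let $M$ be adapted and let $\alpha$ and $\beta$ be roundings with
$| \alpha - \beta | \le \delta$. For every $X \in B( \hilb )$ and
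every coherent vector $\xi$,
\[
\bigl\| \bigl( \Phi_{M, \alpha}( X ) - \Phi_{M, \beta}( X ) \bigr)
\xi \bigr\| \le w_{X, \xi}( \delta ) :=
\sup_{0 \le h \le \delta} | \Phi_h( X ) - X |_\xi,
\]
and $w_{X, \xi}( \delta ) \to 0$ as $\delta \to 0$.
\end{proposition}
\begin{proof}
The projections $Q_{a, b} := M( \{ \alpha = a, \ \beta = b \} )$ are
mutually orthogonal and vanish unless $| a - b | \le \delta$. As
$\tau \le \min\{ \alpha, \beta \}$, we have
$Q_{a, b} \in \A_{\min\{ a, b \}}$. By the semigroup property,
\[
\Phi_{M, \alpha}( X ) - \Phi_{M, \beta}( X ) =
\sum_{a, b} \bigl( \Phi_a( X ) - \Phi_b( X ) \bigr) Q_{a, b} =
\sum_{a, b} \Phi_{\min\{ a, b \}}
\bigl( \pm ( \Phi_{| a - b |}( X ) - X ) \bigr) Q_{a, b},
\]
so Lemma~\ref{lem:sum} gives the inequality. The last claim follows
from \eqref{eqn:compact}.
\end{proof}

\begin{remark}\label{rem:credit1}
Both ingredients of Lemma~\ref{lem:sum}, orthogonality and
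factorisation on exponential vectors, occur in the proofs of
\cite[Theorem~5.2, Lemma~6.4 and Theorem~6.5]{BeS14}, where a
partition is compared with a refinement of itself; the first of these
also uses a modulus like $w_{X, \xi}$. Rounding up is, of course, the
classical way to approximate a stopping time. The gain here comes from
treating flow and cocycle together, and from allowing arbitrary
roundings in two variables.
\end{remark}

\section{The stopped flow}

\begin{notation}
A \emph{partition} of $\R_+$ is an unbounded sequence
$\pi = \{ 0 = \pi_0 < \pi_1 < \cdots \}$. Its \emph{cells} are
$\Delta_0 := \{ 0 \}$ and $\Delta_j := ( \pi_{j - 1}, \pi_j ]$ for
$j \ge 1$, and its \emph{mesh} is
$| \pi | := \sup_j ( \pi_j - \pi_{j - 1} )$. Let
$\lceil s \rceil_\pi := \pi_j$ for $s \in \Delta_j$. For a finite
quantum stop time $S$, the Riemann sum given by this rounding is
\[
\Phi_{S, \pi}( X ) :=
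\sum_{j \ge 0} \Phi_{\pi_j}( X ) S( \Delta_j );
\]
it is denoted by $\sigma_{S, \pi}( X )$ when $U \equiv I$.
\end{notation}

\begin{theorem}\label{thm:stop}
Let $S$ be a finite quantum stop time. For all $X \in B( \hilb )$, the
limits
\[
\Phi_S( X ) := \stlim_{| \pi | \to 0} \Phi_{S, \pi}( X )
\qquad \text{and} \qquad
\sigma_S( X ) := \stlim_{| \pi | \to 0} \sigma_{S, \pi}( X )
\]
exist, and they have the following properties.
\begin{itemize}
\item[\textup{(i)}] The map $\Phi_S$ is a linear contraction which is
strongly continuous on bounded sets.
\item[\textup{(ii)}] The map $\sigma_S$ is a normal unital
$*$-endomorphism of $B( \hilb )$, and its range commutes with every
$S( A )$.
\item[\textup{(iii)}] If $A \subseteq [ 0, b ]$ is a Borel set and
$X \in \A_c$ then $S( A ) \sigma_S( X ) \in \A_{b + c}$.
\item[\textup{(iv)}] The operator $U_S := \Phi_S( I )$ is an isometry,
and $\Phi_S( X ) = U_S \, \sigma_S( X )$.
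\end{itemize}
\end{theorem}
\begin{proof}
Two partitions of mesh at most $\delta$ give roundings which differ by
at most $\delta$, so $\Phi_{S, \pi}( X ) \xi$ is Cauchy for every
coherent vector $\xi$, by Proposition~\ref{prp:compare}. These vectors
are total and $\| \Phi_{S, \pi}( X ) \| \le \| X \|$, so the strong
limit exists. Lemma~\ref{lem:sum} gives that
$\| \Phi_S( X ) \xi \| \le | X |_\xi$, and (i) follows from
\eqref{eqn:compact}.

For any Borel set $A$, the projection $S( A \cap \Delta_j )$ lies in
$\A_{\pi_j}$ and so commutes with $\im \sigma_{\pi_j}$. Hence
$\sigma_{S, \pi}$ is a direct sum of unital $*$-homomorphisms, and
\begin{equation}\label{eqn:commute}
S( A ) \sigma_{S, \pi}( X ) =
\sum_{j \ge 0} \sigma_{\pi_j}( X ) S( A \cap \Delta_j ) =
\sigma_{S, \pi}( X ) S( A ).
\end{equation}
Passing to the limit gives (ii), with normality supplied by (i). In
the situation of (iii), every term in \eqref{eqn:commute} lies in
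$\A_{b + c}$ if $b \in \pi$, and therefore so does the limit.

Finally, $\Phi_{S, \pi}( I ) = \sum_j U_{\pi_j} S( \Delta_j )$ is an
isometry, because its terms have orthogonal ranges, and
$\Phi_{S, \pi}( X ) = \Phi_{S, \pi}( I ) \, \sigma_{S, \pi}( X )$ by
\eqref{eqn:commute}. This gives (iv).
\end{proof}

\begin{remark}\label{rem:finite}
Limits in \cite{BeS14} are taken along finite partitions, ordered by
refinement; they agree with those above. Indeed, a finite partition
$\pi$ of $[ 0, t ]$ extends to a partition $\pi'$ of $\R_+$ with the
same mesh, so as $\pi$ is refined,
\begin{equation}\label{eqn:finite}
\sum_{\pi_j \le t} \Phi_{\pi_j}( X ) S( \Delta_j ) =
\Phi_{S, \pi'}( X ) S( [ 0, t ] ) \to \Phi_S( X ) S( [ 0, t ] )
\quad \text{strongly}.
\end{equation}
For a finite partition of $[ 0, \infty ]$, the term belonging to the
last interval has the form $S( ( \pi_n, \infty ) ) Z$, with $Z$ fixed,
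and tends strongly to $0$. The sum of the other terms has norm at most
$\| X \|$ and converges on the range of each $S( [ 0, t ] )$, by
\eqref{eqn:finite}, so it converges strongly to $\Phi_S( X )$.

Note also that
$\sigma_{S, \pi}( a \otimes X ) = a \otimes \sigma_{S, \pi}( X )$ for
$a \in B( \ini )$ and $X \in B( \fock )$. By normality, $\sigma_S$ on
$B( \hilb )$ is the ampliation of $\sigma_S$ on $B( \fock )$.
\end{remark}

\begin{notation}
For the rest of this section, $\ini = \C$. Given $x \in \fock$, let
$K_x$ be the operator $y \mapsto \langle \ev( 0 ), y \rangle x$, so
that $E_0 := K_{\ev( 0 )}$ is the vacuum projection. If
$E_s := \sigma_s( E_0 )$ and $\Gamma_s : \fock \to \fock_{[s}$ is the
second-quantised right shift then
\[
\sigma_s( K_x ) \ev( f ) = \ev( f|_{[ 0, s )} ) \otimes \Gamma_s x.
\]
The time projections, stopped shift and stop-time integrals of
\cite[Section~3]{BeS14} are the limits of Riemann sums for $E_s$, for
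$\Gamma_s$ and for this vector. By Remark~\ref{rem:finite}, they are
\[
E_S = \sigma_S( E_0 ), \qquad E_{S, t} = E_S S( [ 0, t ] ), \qquad
\Gamma_S x = \sigma_S( K_x ) \ev( 0 )
\]
and
\begin{equation}\label{eqn:integral}
\int_{[ 0, t ]} S( \rd s ) \, \ev( f|_{[ 0, s )} ) \otimes \Gamma_s x
= \sigma_S( K_x ) S( [ 0, t ] ) \ev( f ),
\end{equation}
where $S( [ 0, \infty ] ) := I$. Let $\fock_{S)} := \im E_S$, which is
invariant under each $S( A )$, and let $\fock_{[S} := \im \Gamma_S$.
\end{notation}

\begin{proposition}\label{prp:markov}
The map $\Gamma_S$ is an isometry, with
$\sigma_S( X ) \Gamma_S = \Gamma_S X$, and
\[
j_S : \fock_{S)} \otimes \fock_{[S} \to \fock; \quad
y \otimes \Gamma_S x \mapsto \sigma_S( K_x ) y
\]
is a unitary operator such that
\begin{equation}\label{eqn:markov}
j_S \bigl( S( A ) \otimes \Gamma_S X \Gamma_S^* \bigr) j_S^* =
S( A ) \sigma_S( X )
\end{equation}
for all Borel sets $A \subseteq \R_+$ and all $X \in B( \fock )$.
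\end{proposition}
\begin{proof}
As $K_x^* K_{x'} = \langle x, x' \rangle E_0$, we have
\[
\langle \sigma_S( K_x ) y, \sigma_S( K_{x'} ) y' \rangle =
\langle x, x' \rangle \langle y, y' \rangle
\qquad \text{for all } y, y' \in \fock_{S)}.
\]
Every $E_s$ fixes $\ev( 0 )$, so $E_S$ does too; thus $\Gamma_S$ and
$j_S$ are isometries. If $( x_i )$ is an orthonormal basis of $\fock$
then $\sum_i K_{x_i} K_{x_i}^* = I$, so normality gives that
\[
z = \sum_i \sigma_S( K_{x_i} ) \, \sigma_S( K_{x_i}^* ) z
\qquad \text{for all } z \in \fock.
\]
Here $\sigma_S( K_{x_i}^* ) z \in \fock_{S)}$, because
$E_0 K_{x_i}^* = K_{x_i}^*$, and therefore $j_S$ is surjective. The
two identities hold because
$S( A ) \sigma_S( X ) \sigma_S( K_x ) = \sigma_S( K_{X x} ) S( A )$.
\end{proof}

\begin{remark}
Since $K_x E_0 = K_x$, the map $j_S$ sends
$E_{S, t} \ev( f ) \otimes \Gamma_S x$ to the
vector~\eqref{eqn:integral}. It is therefore the strong Markov
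isomorphism of Parthasarathy and Sinha \cite{PaS87}, in the form given
in \cite[Theorem~3.10]{BeS14}. The proof above is the standard one
that a normal representation of $B( \fock )$ is a multiple of the
identity representation.
\end{remark}

\section{Stop-time convolution}

\begin{definition}\label{def:conv}
Let $S$ and $T$ be finite quantum stop times. By
Theorem~\ref{thm:stop}(ii), the map $B \mapsto \sigma_S( T( B ) )$ is
a spectral measure which commutes with $S$. Two commuting Borel
spectral measures on $\R_+$ have a unique product on $\R_+^2$
\cite[Theorem~4.10]{Sch12}, so there is a unique spectral measure
$S \otimes T$ such that
\begin{equation}\label{eqn:product}
( S \otimes T )( A \times B ) = S( A ) \, \sigma_S( T( B ) )
\end{equation}
for all Borel sets $A$, $B \subseteq \R_+$. The \emph{convolution}
$S \star T$ is the image of $S \otimes T$ under
$\tau : ( s, t ) \mapsto s + t$.

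By \eqref{eqn:markov}, the right-hand side of \eqref{eqn:product}
equals $j_S( S( A ) \otimes \Gamma_S T( B ) \Gamma_S^* ) j_S^*$, so
this is the convolution of \cite[Definition~4.1]{BeS14}.
\end{definition}

\begin{lemma}\label{lem:adapted}
The spectral measure $M := S \otimes T$ is adapted. In particular,
$S \star T$ is a finite quantum stop time.
\end{lemma}
\begin{proof}
Fix $v > 0$. If $b + c \le v$ then $\A_v$ contains $M( A \times B )$
for all Borel sets $A \subseteq [ 0, b ]$ and $B \subseteq [ 0, c ]$,
by Theorem~\ref{thm:stop}(iii). By the monotone-class theorem, it
contains $M( C )$ for every Borel set
$C \subseteq [ 0, b ] \times [ 0, c ]$. Countably many such rectangles
cover $\{ \tau < v \}$, so $M( C ) \in \A_v$ whenever $\tau < v$ on
$C$. Now apply \eqref{eqn:rightcts}.
\end{proof}

\begin{theorem}\label{thm:main}
If $S$ and $T$ are finite quantum stop times then
$\Phi_{S \star T} = \Phi_S \circ \Phi_T$.
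\end{theorem}
\begin{proof}
Fix $X \in B( \hilb )$ and a coherent vector $\xi$, and let
$M := S \otimes T$. Let $\pi$ and $\rho$ be partitions of $\R_+$, with
cells $\Delta_j$ and $\Delta'_k$ respectively, such that
$| \pi | \le | \rho | < \infty$. The roundings
\[
\alpha( s, t ) := \lceil s \rceil_\pi + \lceil t \rceil_\rho
\qquad \text{and} \qquad
\beta( s, t ) := \lceil s + t \rceil_\rho
\]
both lie between $\tau$ and $\tau + 2 | \rho |$, and
$\Phi_{M, \beta} = \Phi_{S \star T, \rho}$ by the definition of
$S \star T$. Proposition~\ref{prp:compare} gives that
\begin{equation}\label{eqn:close}
\bigl\| \bigl( \Phi_{M, \alpha}( X ) -
\Phi_{S \star T, \rho}( X ) \bigr) \xi \bigr\| \le
w_{X, \xi}( 2 | \rho | ).
\end{equation}
Let $Q_k := \sigma_S( T( \Delta'_k ) ) = M( \R_+ \times \Delta'_k )$.
By \eqref{eqn:product} and the semigroup property,
\[
\Phi_{M, \alpha}( X ) Q_k =
\sum_{j \ge 0} \Phi_{\pi_j + \rho_k}( X ) S( \Delta_j ) Q_k =
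\Phi_{S, \pi}\bigl( \Phi_{\rho_k}( X ) \bigr) Q_k.
\]
As $| \pi | \to 0$ with $\rho$ fixed, Theorem~\ref{thm:stop} shows
that this converges strongly to
\[
U_S \, \sigma_S\bigl( \Phi_{\rho_k}( X ) T( \Delta'_k ) \bigr) =
U_S \, \sigma_S\bigl( \Phi_{T, \rho}( X ) T( \Delta'_k ) \bigr) =
\Phi_S\bigl( \Phi_{T, \rho}( X ) \bigr) Q_k.
\]
Since $\sum_k Q_k = I$ and $\| \Phi_{M, \alpha}( X ) \| \le \| X \|$,
it follows that
$\Phi_{M, \alpha}( X ) \to \Phi_S( \Phi_{T, \rho}( X ) )$ strongly.
Thus \eqref{eqn:close} becomes
\[
\bigl\| \bigl( \Phi_S( \Phi_{T, \rho}( X ) ) -
\Phi_{S \star T, \rho}( X ) \bigr) \xi \bigr\| \le
w_{X, \xi}( 2 | \rho | ).
\]
Let $| \rho | \to 0$ and use Theorem~\ref{thm:stop}(i) to see that
$\Phi_S( \Phi_T( X ) ) \xi = \Phi_{S \star T}( X ) \xi$. Coherent
vectors are total, so the proof is complete.
\end{proof}

\begin{corollary}[{\cite[Theorem~5.4]{BeS14}}]
The finite quantum stop times form a semigroup under convolution, and
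\[
\sigma_{S \star T} = \sigma_S \circ \sigma_T
\qquad \text{and} \qquad \sigma_S( E_T ) = E_{S \star T}
\]
for any two of them. Those with no mass at $0$ form a subsemigroup.
\end{corollary}
\begin{proof}
Take $U \equiv I$ in Theorem~\ref{thm:main} for the first identity,
and evaluate at $E_0$ for the second.

For associativity, let $L_S := \int e^{-s} S( \rd s )$. This operator
determines $S$, by the uniqueness part of the spectral theorem, and
$L_{S \star T} = L_S \, \sigma_S( L_T )$ by \eqref{eqn:product}. Hence,
for a third finite quantum stop time $R$,
\[
L_{( R \star S ) \star T} =
L_R \, \sigma_R( L_S ) \, \sigma_R( \sigma_S( L_T ) ) =
L_{R \star ( S \star T )}.
\]
The last claim holds because
$( S \star T )( \{ 0 \} ) = S( \{ 0 \} ) \sigma_S( T( \{ 0 \} ) )$.
\end{proof}

\begin{remark}\label{rem:credit2}
Formula \eqref{eqn:product}, taken here as a definition, is derived
from the strong Markov property in \cite[Lemma~3.2]{BeS17}, and the
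case of rectangles in Lemma~\ref{lem:adapted} is noted in
\cite[Remark~3.3]{BeS17}. The calculation with $Q_k$ resembles the
treatment of discrete $T$ in \cite[Lemma~3.8]{BeS17}. The passage to
general $T$ is different: since \eqref{eqn:close} compares two sums
for the same spectral measure, neither a topology on stop times nor
any knowledge of their atoms is required.
\end{remark}

\section{The stopped cocycle identity}

\begin{definition}
Let $p$ be an orthogonal projection on $\mul$. Denote by $P$ and
$P_{[t}$ the second quantisations, on $\fock$ and $\fock_{[t}$, of
pointwise multiplication by $p$. Following
\cite[Definition~6.2]{BeS14}, an \emph{isometric $p$-adapted cocycle}
is a family of operators $V_t = V_{t)} \otimes P_{[t}$, where $V_{t)}$
is an isometry on $\ini \otimes \fock_{t)}$, such that
\[
V_{s + t} = \wh{V}_s \, \sigma_s( V_t )
\quad \text{for all } s, t \in \R_+,
\qquad \text{where } \wh{V}_s := V_{s)} \otimes I.
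\]
Note that $V_t = \wh{V}_t \, \sigma_t( P )$.
\end{definition}

\begin{lemma}\label{lem:hat}
If the isometric $p$-adapted cocycle $V$ is strongly continuous then
$\wh{V}$ is a cocycle of isometries, in the sense of
Definition~\ref{def:U}.
\end{lemma}
\begin{proof}
The operators $\wh{V}_{s + t}$ and $\wh{V}_s \, \sigma_s( \wh{V}_t )$
act trivially on $\fock_{[s + t}$, and they agree after multiplication
on the right by $\sigma_{s + t}( P ) = I \otimes P_{[s + t}$. As
$P_{[s + t} \neq 0$, they are equal. Next,
\[
\langle u \otimes \ev( f ), \wh{V}_t ( v \otimes \ev( g ) ) \rangle =
\langle u \otimes \ev( f ),
V_t ( v \otimes \ev( 1_{[ 0, t )} g ) ) \rangle \,
\exp \langle f, 1_{[ t, \infty )} g \rangle
\]
is continuous in $t$. Thus $\wh{V}$ is weakly continuous, and a weakly
continuous family of isometries is strongly continuous.
\end{proof}

\begin{theorem}\label{thm:cocycle}
Let $V$ be a strongly continuous isometric $p$-adapted cocycle, and
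let $S$ and $T$ be finite quantum stop times. The limits
\[
V_{S, t} := \stlim_\pi \sum_{\pi_j \le t} V_{\pi_j} S( \Delta_j )
\qquad \text{and} \qquad V_S := \stlim_{t \to \infty} V_{S, t}
\]
exist, where $\pi$ runs through the finite partitions of $[ 0, t ]$.
They satisfy $V_{S, t} = V_S S( [ 0, t ] )$ and
$V_S = \wh{V}_S \, \sigma_S( P )$, where $\wh{V}_S$ is an isometry.
Furthermore,
\[
V_{S \star T} = \wh{V}_S \, \sigma_S( V_T )
\qquad \text{and} \qquad
V_{S + t} = \wh{V}_S \, \sigma_S( V_t )
\quad \text{for all } t \in \R_+,
\]
where $S + t$ is the image of $S$ under $s \mapsto s + t$.
\end{theorem}
\begin{proof}
Take $U = \wh{V}$, as Lemma~\ref{lem:hat} permits, so that
$V_t = \Phi_t( P )$ and $\wh{V}_t = \Phi_t( I )$. By
\eqref{eqn:finite}, the limits exist, with
$V_{S, t} = \Phi_S( P ) S( [ 0, t ] )$, $V_S = \Phi_S( P )$ and
$\wh{V}_S = U_S$. Theorems~\ref{thm:stop}(iv) and~\ref{thm:main} now
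give that $V_S = \wh{V}_S \, \sigma_S( P )$ and
\[
V_{S \star T} = \Phi_{S \star T}( P ) =
\Phi_S\bigl( \Phi_T( P ) \bigr) = \wh{V}_S \, \sigma_S( V_T ).
\]
If $T$ is concentrated at $t$ then $V_T = V_t$, as is seen by using
partitions which contain $t$, and
$( S \otimes T )( A \times B ) = 1_B( t ) S( A )$, so that
$S \star T = S + t$. This gives the final identity.
\end{proof}

\begin{remark}
Theorem~\ref{thm:cocycle} contains
\cite[Theorem~6.5, Corollary~6.6 and Theorem~7.2]{BeS14}, and it
removes the separability hypothesis from \cite[Theorem~3.14]{BeS17}.
It also shows that $V_S^* V_S = \sigma_S( P )$, so $V_S$ is a partial
isometry for every $p$. Its initial projection is $E_S$ when $p = 0$
and $I$ when $p$ is the identity, which are the cases treated in
\cite[Propositions~6.7 and~6.8]{BeS14}.
\end{remark}

\end{document}
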